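\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{exm}{Example}
\newtheorem*{rmk}{Remark}

\newcommand{\set}[1]{\{#1\}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\C}{\mathcal C}
\newcommand{\pH}{\overline H}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\ep}{\varepsilon}

\title[Weighted branching rules for $d$-complete posets]{Complementary and ordinary weighted branching rules for $d$-complete posets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Konvalinka's complementary weighted branching rule is an identity for the hooks of a Young diagram, with one variable for each row and column. We extend this rule, its three variants and the ordinary weighted branching rule to all $d$-complete posets. Our starting point is a bijective proof of the branching rule for $d$-complete posets that does not use their classification. We also obtain weighted hook walks, among them a complementary walk for shifted diagrams.
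\end{abstract}

\maketitle

\section{Introduction} \label{intro}

By the hook-length formula \cite{FRT}, a partition $\lambda$ of $n$ has $f^\lambda=n!/H_\lambda$ standard Young tableaux, where $H_\lambda$ is the product of its hook lengths. These products satisfy two recursions,
$$\sum_{\mathbf c\in\C[\lambda]}\frac{H_\lambda}{H_{\lambda-\mathbf c}}=n,
\qquad
\sum_{\mathbf c\in\C'[\lambda]}\frac{H_\lambda}{H_{\lambda+\mathbf c}}=1 .$$
The first sum runs over the \emph{corners}, the squares that can be removed from the diagram, and the second over the \emph{outer corners}, the squares that can be added. The first identity is the \emph{branching rule}, and it is equivalent to the hook-length formula. The second is the \emph{complementary branching rule}, and it leads to $\sum_{\lambda\vdash n}(f^\lambda)^2=n!$. Greene, Nijenhuis and Wilf explained both by hook walks \cite{GNW1,GNW2}.

\medskip

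Ciocan-Fontanine, Konvalinka and Pak \cite{CKP} found a weighted form of the branching rule and proved it by a bijection. Konvalinka \cite{K2} did the same for the complementary rule. Put $h^+_{ij}=x_i+\dots+x_{\lambda'_j}+y_j+\dots+y_{\lambda_i}$. His \emph{complementary weighted branching rule} (CWBR) states that
\begin{equation}\label{cwbr}
\sum_{(p,q)\in\C'[\lambda]}\ \prod_{i<p}\Bigl(1-\frac{x_i}{h^+_{iq}}\Bigr)\prod_{j<q}\Bigl(1-\frac{y_j}{h^+_{pj}}\Bigr)=1 .
\end{equation}
He also proved three variants, in which the summands carry an extra factor.

\medskip

Peterson and Proctor extended the hook-length formula to \emph{$d$-complete posets} \cite{Pro}. This class contains Young diagrams, shifted diagrams, rooted trees and the minuscule posets. Proofs have been given by Nakada \cite{Nak}, Kim and Yoo \cite{KY}, and Naruse and Okada \cite{NarO}. Nguyen, Vulakh and Woodruff \cite{NVW} gave an elementary proof by a volume-preserving piecewise-linear map. The unweighted hook walk was extended to shifted diagrams by Sagan \cite{Sag}, and to $d$-complete posets by Nakada and Okamura \cite{NO}. The work closest to ours is \cite{K3}. There Konvalinka proves the shifted branching rule bijectively, gives variants and weighted versions of it, and takes first steps toward a bijection for $d$-complete posets. To our knowledge, neither such a bijection nor weighted rules in this generality have been found since.

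\medskip

We provide both. The variables are attached to edges of the Dynkin diagram of the poset, and any set of edges is allowed that can be subdivided arbitrarily without leaving the $d$-complete class. A single formula then contains \eqref{cwbr}, its three variants, and their analogues for every $d$-complete poset. The bijection itself is unweighted. The variables are introduced afterwards by interpolation, so in contrast to \cite{CKP,K2} we do not obtain a weight-preserving bijection.

\medskip

Section \ref{new} states the weighted formulas, with examples. Section \ref{bijective} contains the bijection and the unweighted rules. Section \ref{walks} states the results on hook walks. The weighted statements are proved in Section \ref{proofs}, and those on complementary walks in Section \ref{compl}.

\section{New formulas} \label{new}

We describe $d$-complete posets by roots. Let $\Gamma$ be a finite simple graph. Its vertices are called \emph{simple roots}, and $Q$ is the free abelian group that they generate. Define a symmetric bilinear form on $Q$ by its values on simple roots: $\ip\alpha\alpha=2$, $\ip\alpha{\alpha'}=-1$ if $\alpha$ and $\alpha'$ are joined, and $\ip\alpha{\alpha'}=0$ otherwise. Write $s_\beta(v)=v-\ip v\beta\beta$. The \emph{roots} are the images of simple roots under the group generated by the $s_\alpha$ with $\alpha$ simple.

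We use the following standard facts \cite[Chapter 5]{Hum}. Every root $\beta$ satisfies $\ip\beta\beta=2$, and $s_\beta$ permutes the roots. The coefficients of a root are all nonnegative or all nonpositive; in the first case we call it \emph{positive}. For simple $\alpha$, the reflection $s_\alpha$ permutes the positive roots other than $\alpha$. The \emph{height} $h_a$ of a vector $a$ is the sum of its coefficients.

\medskip

A \emph{shape} is a linear map $\lambda\colon Q\to\Z$ such that $\lambda(\beta)\ge-1$ for all positive roots $\beta$, and such that the \emph{diagram}
$$[\lambda]=\set{\beta \text{ a positive root}\colon\lambda(\beta)=-1}$$
is finite. The elements of $[\lambda]$ are its \emph{cells}, and $n$ is their number. The \emph{hook length} of a cell is its height, and $H_\lambda$ is the product of the hook lengths. A simple root $\alpha$ is a \emph{corner} if $\lambda(\alpha)=-1$, and an \emph{outer corner} if $\lambda(\alpha)=1$. These form the sets $\C[\lambda]$ and $\C'[\lambda]$. In both cases $\lambda\circ s_\alpha$ is again a shape. We denote it by $\lambda-\alpha$ and $\lambda+\alpha$ respectively, and we have
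\begin{equation}\label{addremove}
[\lambda-\alpha]=s_\alpha\bigl([\lambda]\setminus\set\alpha\bigr),\qquad
[\lambda+\alpha]=s_\alpha\bigl([\lambda]\cup\set{-\alpha}\bigr).
\end{equation}
Let $f^\lambda$ be the number of ways to empty the diagram by removing corners one at a time.

Shapes are the simply laced finite pre-dominant weights of \cite{Nak}. Every $d$-complete poset comes from a shape, in such a way that its elements correspond to the cells, the hook lengths agree, and $f^\lambda$ counts its linear extensions; see \cite{Pro,Ste} and \cite[\S2]{NarO}. Our proofs use only the definition of a shape.

\medskip

Now let $E$ be a set of edges of $\Gamma$. Given positive integers $w=(w_e)_{e\in E}$, form the graph $\Gamma^w$ by replacing each $e\in E$ with a path of $w_e$ edges. Let $\pi$ be the map that forgets the coefficients of the new vertices, and put $\lambda^w=\lambda\circ\pi$. We call $E$ \emph{stretchable} if $\lambda^w$ is a shape for every $w$. The \emph{weighted diagram} is then
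$$X=\bigcup_w\pi\bigl([\lambda^w]\bigr)\subseteq Q .$$
It contains $[\lambda]$, and it is finite by Lemma \ref{lifts} below.

Orient the edges of $E$ arbitrarily. If $e$ runs from $i$ to $j$, write $d_e(a)=a_j-a_i$ for the difference of the coefficients of $a$. Regard the $w_e$ as commuting variables, and define
\begin{gather*}
m_a=\prod_{e\in E}\binom{w_e}{|d_e(a)|},\qquad
B(a,b)=\ip ab+\sum_{e\in E}\Bigl(\frac1{w_e}-1\Bigr)d_e(a)\,d_e(b),\\
r(a,b)=m_b\,B(a,b),\\
h^\pm_a=h_a\pm1+\sum_{e=ij\in E}\frac{(w_e-1)(a_i+a_j)\pm|d_e(a)|\,(w_e-|d_e(a)|)}2 .
\end{gather*}
Here $m_a$, $r(a,b)$ and $h_a^\pm$ are polynomials. They are the weighted versions of $1$, $\ip ab$ and $h_a\pm1$. Our main result is the following.

\begin{thm}[Complementary weighted branching rule]\label{main}
Let $\lambda$ be a shape and $E$ a stretchable set of edges. Let $c=\sum c_\alpha\alpha$ be a combination of simple roots with coefficients in $\Q(w)$, and let $\kappa\in\Q(w)$. Suppose that $c_\alpha=0$ whenever $\lambda(\alpha)\ge2$, and that
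\begin{equation}\label{poisson}
B(c,a)=\kappa\,(h^+_a+h^-_a)\qquad\text{for all }a\in X .
\end{equation}
Then
$$\Bigl[\lambda(c)+\kappa\sum_{a\in X}m_a\Bigr]\prod_{a\in X}h^+_a
=\sum_{\alpha\in\C'[\lambda]}c_\alpha\prod_{a\in X}\bigl(h^+_a+r(\alpha,a)\bigr).$$
\end{thm}

Both sides of \eqref{poisson} are linear in $a$. It is therefore enough to check it for the simple roots that occur in the elements of $X$, where it is a discrete Poisson equation for $c$ on the graph $\Gamma$. The ordinary rule has the same form.

\begin{thm}[Weighted branching rule]\label{ordinary}
Let $\lambda$ be a shape and $E$ a stretchable set of edges. Then
$$\Bigl[\sum_{a\in X}m_a\Bigr]\prod_{a\in X\setminus\C[\lambda]}h^-_a
=\sum_{\alpha\in\C[\lambda]}m_\alpha\prod_{a\in X\setminus\C[\lambda]}\bigl(h^-_a+r(\alpha,a)\bigr).$$
\end{thm}

In the examples, the $\ep_k$ are orthonormal vectors.

\begin{exm}[Young diagrams]
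Number the steps of the southeast boundary of a Young diagram by $1,\dots,N$, starting at the lower left. Add a vertical step $0$ and a horizontal step $N+1$. Let $\Gamma$ be the path with vertices $\alpha_k=\ep_k-\ep_{k+1}$, $0\le k\le N$. Put $\lambda(\ep_k)=1$ for vertical steps and $\lambda(\ep_k)=0$ for horizontal steps. The square $(i,j)$ is the cell $\ep_k-\ep_l$, where step $k$ ends column $j$ and step $l$ ends row $i$.

The edges of $\Gamma$ correspond to the steps $1,\dots,N$. Stretching repeats rows and columns, so the set of all edges is stretchable and $X=[\lambda]$. Write $w_k=y_j$ and $w_l=x_i$. The square $(i,j)$ then has $m=x_iy_j$ and $h^+=w_k+\dots+w_l=h^+_{ij}$. The term $r(\alpha,a)$ is $-x_i$ in the column of the outer corner $\alpha$, is $-y_j$ in its row, and is $0$ elsewhere.

The choice $c=\sum\alpha_k$, $\kappa=0$ gives \eqref{cwbr}. The three variants in \cite{K2} come from the coefficients
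$$w_1+\dots+w_k,\qquad w_{k+1}+\dots+w_N,\qquad(w_1+\dots+w_k)(w_{k+1}+\dots+w_N)$$
of $\alpha_k$, with $\kappa=0,0,1$ respectively. Theorem \ref{ordinary} is the weighted branching rule of \cite{CKP}.
\end{exm}

\begin{exm}[Shifted diagrams]
Let $S\neq\emptyset$ be the set of parts of a strict partition, and take $N>\max S$. Let $\Gamma$ have vertices $\ep_1+\ep_0$ and $\ep_{k+1}-\ep_k$, $0\le k<N$. The positive roots are $\ep_j\pm\ep_i$ for $i<j$, with heights $j\pm i$. Put $\lambda(\ep_k)=-\frac12$ for $k\in S$ and $\lambda(\ep_k)=\frac12$ otherwise. The row of length $p$ in the shifted diagram consists of the cells $\ep_p+\ep_{p'}$ with $p'\in S$, $p'<p$, and the cells $\ep_p-\ep_q$ with $q\notin S$, $0\le q<p$.

For $2\le k\le\max S$, give weight $w_k$ to the edge between $\ep_k-\ep_{k-1}$ and $\ep_{k+1}-\ep_k$. Stretching repeats the coordinate $k$ and produces another strict partition. The set $X$ consists of the cells together with the vectors $2\ep_p$ for $p\in S$, $p\ge2$. Put $w_0=w_1=1$ and $\sigma(i,j)=\sum_{k=i}^jw_{|k|}$. The values of $h^+$ at $\ep_p+\ep_{p'}$, $\ep_p-\ep_q$ and $2\ep_p$ are $\sigma(-p',p)$, $\sigma(q,p)$ and $2\sigma(1,p)$. Taking $c=2\ep_N$ and $\kappa=0$, we get
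\begin{equation}\label{shifted}
\begin{aligned}
1={}&\sum_{\substack{k\in S\\k+1\notin S}}\frac{\sigma(1-k,k)}{\sigma(0,k)}
\prod_{\substack{p\in S\\p\ne k}}\frac{\sigma(-k,p-1)}{\sigma(-k,p)}
\prod_{\substack{p\in S\\p>k}}\frac{\sigma(k+1,p-1)}{\sigma(k+1,p)}
\prod_{\substack{q\notin S\\0<q<k}}\frac{\sigma(q+1,k)}{\sigma(q,k)}\\
&+\prod_{p\in S}\frac{\sigma(0,p-1)\,\sigma(1,p-1)}{\sigma(0,p)\,\sigma(1,p)} .
\end{aligned}
\end{equation}
The first fraction collects $c_\alpha=2$ and the factors of $2\ep_k$ and $\ep_k-\ep_0$. The last term belongs to the outer corner on the diagonal, and it vanishes if $1\in S$. For the unweighted terms in interlacing coordinates, see \cite{Pet}.
\end{exm}

\begin{exm}[Rooted trees]
Let $\Gamma$ be a rooted tree $T$ with a new leaf $v'$ attached to every vertex $v$. Put $\lambda(v')=1$, and let $\lambda(v)+1$ be the number of children of $v$ in $T$. The cells are the sums $\sum_{u\le v}u$, where the root is the largest vertex. The edges of $T$ are stretchable. Let $w_v$ be the weight of the edge above $v$, with $w_v=1$ at the root. Take $\kappa=-1$, and let $c_{v'}$ be $w_v+1$ plus the sum of $w_u-1$ over the children $u$ of $v$. Then
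$$\sum_{v\in T}c_{v'}\prod_{u\ge v}\Bigl(1-\frac{w_u}{1+\sum_{t\le u}w_t}\Bigr)=\sum_{v\in T}w_v .$$
\end{exm}

\begin{exm}[Affine $E_6$]
Let $\Gamma$ consist of a center and three arms of two vertices each. Let $\lambda$ be $-1$ at the center, and $(1,0)$, $(1,-1)$, $(0,1)$ on the arms, read outward. Give weights $x$ and $y$ to the outer edges of the first two arms. The stretched poset is a chain of $x+1$ elements above the Young diagram $(y+2,2)$, and there are three outer corners. For $\kappa=0$, the solution of \eqref{poisson} with coefficient $1$ at the center has coefficients
$$\frac{x+1}{x+2},\qquad\frac{y+1}{y+2},\qquad\frac{4-xy}{(x+2)(y+2)}$$
at the outer corners. After cancellation, Theorem \ref{main} reads
\begin{align*}
3(y+2)(y+4)(x+y+6)={}&(x+1)(y+2)^2(y+6)+(x+2)\,y\,(y+4)(y+5)\\
&+2(4-xy)(y+3)(y+5).
\end{align*}
\end{exm}

\begin{rmk}
One cannot put variables on all edges in general. Let $\Gamma$ be a star with center $\alpha_0$ and leaves $\alpha_1,\alpha_2,\alpha_3$, and let $\lambda$ be $-1$ at the center and $1$ at the leaves. The only cell is $\alpha_0$. With three edge variables, the vector $c=\alpha_1+t\alpha_0$ satisfying $B(c,\alpha_0)=0$ has
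$$\lambda(c)=1-\frac{w_2w_3}{w_1w_2+w_1w_3+w_2w_3-w_1w_2w_3}.$$
The denominator is an irreducible cubic, so it is not a product of weighted hook lengths.

Nor can the condition on simple roots with $\lambda(\alpha)\ge2$ be dropped. In the tree example, take $E=\emptyset$ and a root $v$ whose children $u_1,u_2,u_3$ have hook lengths $1,1,2$. The vector $c=v+2v'-u_1'-u_2'-u_3'$ satisfies \eqref{poisson} with $\kappa=0$, and $\lambda(c)=1$. However, $\sum_{\alpha\in\C'[\lambda]} c_\alpha H_\lambda/H_{\lambda+\alpha}=5/18$. The missing term $13/18$ is not a ratio of products of numbers $h_\beta$ and $h_\beta+1$.
\end{rmk}

\section{Bijective proof of the branching rule} \label{bijective}

In this section there are no weights. Two cells $\beta,\delta$ are \emph{adjacent} if $\ip\beta\delta=1$. In that case $\beta-\delta=s_\delta\beta$ is a root, and we draw an arrow $\beta\to\delta$ if this root is positive. The \emph{punctured hook} of $\beta$ is $\pH_\beta=\set{\delta\in[\lambda]\colon\beta\to\delta}$. For ordinary and shifted diagrams this is the usual notion. A \emph{walk} is a directed path, possibly of length $0$.

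Following \cite{CKP,K3}, we read both sides of the branching rule as sets of label arrangements.
\begin{itemize}
\item An element of $\mathcal F_\lambda$ is a starting cell, together with a label from $\pH_\beta$ in every cell $\beta$ that is not a corner.
\item An element of $\mathcal G_\lambda$ is a corner $\alpha$, together with such labels, except that the cells $\beta$ with $\beta\to\alpha$ may also carry the extra label $\bullet$.
\end{itemize}

\begin{thm}\label{bij}
For every shape $\lambda$ there is an explicit bijection $\mathcal F_\lambda\to\mathcal G_\lambda$. The corner of the image is the one reached by following the labels from the starting cell.
\end{thm}

We need two lemmas. Let $\Phi_0$ be the set of positive roots on which $\lambda$ vanishes.

\begin{lemma}\label{basic}
Let $\lambda$ be a shape.
\begin{enumerate}
\renewcommand{\labelenumi}{(\alph{enumi})}
\item Distinct cells $\beta,\delta$ satisfy $\ip\beta\delta\in\set{0,1}$.
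\item Every cell satisfies $|\pH_\beta|=h_\beta-1$.
\item There is a set $\Delta_0\subseteq\Phi_0$ such that every element of $\Phi_0$ is a sum of elements of $\Delta_0$, and $s_\gamma$ permutes $\Phi_0\setminus\set\gamma$ for every $\gamma\in\Delta_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $k=\ip\beta\delta$. If $k<0$, then $\delta-k\beta$ is a positive root on which $\lambda\le-2$, which is impossible. If $k\ge2$, one of the roots $k\beta-\delta$ and $k\delta-\beta$ has positive height. Since $\lambda=1-k$ on both, we must have $k=2$. Repeated reflection then shows that $\beta+t(\beta-\delta)$ is a root for all $t\in\Z$. Infinitely many of these roots are cells, a contradiction. This proves (a).

We prove (b) and (c) by induction on $n$. If $n=0$, then $\lambda\ge0$ on the simple roots, and we take for $\Delta_0$ those on which $\lambda=0$. If $n>0$, there is a corner $\alpha$, because a cell is a sum of simple roots. The isometry $s_\alpha$ maps the set $\Phi_0$ of $\lambda$ onto that of $\lambda-\alpha$. This gives (c), and it shows that $s_\alpha$ preserves the arrows between cells other than $\alpha$. A cell $\beta\ne\alpha$ has an arrow to $\alpha$ exactly when $\ip\beta\alpha=1$. Hence in passing from $\beta\in[\lambda]$ to $s_\alpha\beta\in[\lambda-\alpha]$, both $|\pH_\beta|$ and $h_\beta$ drop by $\ip\beta\alpha$. Since $\pH_\alpha=\emptyset$, part (b) follows.
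\end{proof}

Suppose that $\beta\to\alpha$, $\beta'\to\alpha$ and $\ip\beta{\beta'}=0$. Then
$$\delta=\beta+\beta'-\alpha=s_{\beta-\alpha}\beta'$$
is a cell. It is orthogonal to $\alpha$ and has arrows to $\beta$ and $\beta'$. In a Young diagram, these four cells are the vertices of a rectangle.

\begin{lemma}\label{split}
In this situation, if $\alpha$ is a corner, there is an explicit bijection $\pH_\delta\to\pH_\beta\sqcup\pH_{\beta'}$.
\end{lemma}

\begin{proof}
Send $\beta$ to $\alpha\in\pH_{\beta'}$ and $\beta'$ to $\alpha\in\pH_\beta$. This accounts for all occurrences of $\alpha,\beta,\beta',\delta$ in the three hooks. The \emph{type} of any other cell $\zeta$ is the set of those among these four cells that are adjacent to $\zeta$. We have $\ip\zeta\alpha+\ip\zeta\delta=\ip\zeta\beta+\ip\zeta{\beta'}$. So a nonempty type either consists of one of $\alpha,\delta$ and one of $\beta,\beta'$, or is \emph{full}, consisting of all four. Since $\alpha$ is a corner, every cell adjacent to $\alpha$ has an arrow to it.

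Let $\zeta\in\pH_\delta$ have type $\set{\beta,\delta}$. If $\beta\to\zeta$, send $\zeta$ to itself in $\pH_\beta$. This produces all cells of $\pH_\beta$ of that type. If $\zeta\to\beta$, send $\zeta$ to
$$\zeta'=s_{\beta-\alpha}\zeta=\zeta-\beta+\alpha .$$
The reflection interchanges $\alpha$ with $\beta$ and $\beta'$ with $\delta$. Moreover $\zeta'-\alpha=\zeta-\beta$ and $\beta'-\zeta'=\delta-\zeta$. So this is a bijection onto the cells of $\pH_{\beta'}$ of type $\set{\alpha,\beta'}$. Treat the type $\set{\beta',\delta}$ symmetrically.

Let $\zeta\in\pH_\delta$ have full type. If $\beta\to\zeta$, send $\zeta$ to itself in $\pH_\beta$. This produces all cells of $\pH_\beta$ of full type. If $\zeta\to\beta$, send $\zeta$ to
$$\zeta^*=s_{\delta-\zeta}\alpha=\alpha+\delta-\zeta$$
in $\pH_{\beta'}$. As $\delta-\zeta^*=\zeta-\alpha$, the map $*$ is an involution on the cells of $\pH_\delta$ of full type. As $\beta'-\zeta^*=\zeta-\beta$, we obtain exactly the cells of $\pH_{\beta'}$ of full type.
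\end{proof}

The induction below moves the endpoint of the walk, so we now let $\alpha$ be any cell. Let $U$ be the set of cells from which there is a walk to $\alpha$, and let $N=\set{\beta\colon\beta\to\alpha}$. A \emph{label system} at $\alpha$ consists of finite sets $A_\beta$ for $\beta\in U\setminus\set\alpha$, and of a bijection
$$A_{\beta+\beta'-\alpha}\to A_\beta\sqcup A_{\beta'}$$
for every two orthogonal cells $\beta,\beta'\in N$. A \emph{labeled walk} is a walk ending in $\alpha$, together with a label from $A_\beta$ in every cell $\beta\in U$ that is not on the walk.

\begin{prop}\label{key}
For every label system at $\alpha$, the labeled walks are in explicit bijection with
$$\prod_{\beta\in N}\bigl(A_\beta\sqcup\set\bullet\bigr)\times\prod_{\beta\in U\setminus(N\cup\set\alpha)}A_\beta .$$
\end{prop}

The equality of cardinalities is an identity of the kind studied in \cite{Nak,NO,MNS}. The local move in the proof is modeled on the Yang--Baxter relation. The idea of turning that relation into a probabilistic bijection appears in \cite{BP}.

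\begin{proof}
We use induction on $|N|$. If $N=\emptyset$, both sets have one element. Otherwise we construct the label of one cell of $N$, in three steps.

\medskip

\emph{Step 1: a symmetry of $U$.} For $\beta\in N$ we have $\beta-\alpha\in\Phi_0$ and $\ip\alpha{\beta-\alpha}=-1$. So there is $\gamma\in\Delta_0$ with $\ip\alpha\gamma<0$; take the first one in a fixed ordering. Put $s=s_\gamma$. If $\beta$ and $s\beta$ are distinct cells, then $\ip\beta{s\beta}=2-\ip\beta\gamma^2$, and Lemma \ref{basic}(a) gives $s\beta=\beta\pm\gamma$. In particular, the cell $\alpha'=s\alpha$ equals $\alpha+\gamma$ and lies in $N$.

Suppose that $\beta\to\delta$ and that $s\delta$ is a cell. If $\beta-\delta=\gamma$, then $s\beta=\delta$. Otherwise $s\beta-s\delta\in\Phi_0$ by Lemma \ref{basic}(c), so $s\beta$ is a cell and $s\beta\to s\delta$. Induction along walks shows that $sU=U$.

The orbits of $s$ on $U$ are therefore fixed cells and \emph{pairs} $\set{\beta^-,\beta^+}$, where $\beta^+=\beta^-+\gamma$ and $\beta^+\to\beta^-$. The arrows between different orbits are permuted by $s$, so the average height of the orbit strictly decreases along each of them. Hence a walk never returns to an orbit that it has left.

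Put $G=A_{\alpha'}$, and consider a pair other than $\set{\alpha,\alpha'}$. Since $\ip{\beta^-}\alpha-\ip{\beta^-}{\alpha'}=1$, the cell $\beta^-$ lies in $N$ and is orthogonal to $\alpha'$. Also $\beta^+=\beta^-+\alpha'-\alpha$. Writing $A^\pm=A_{\beta^\pm}$, we may thus identify
$$A^+=A^-\sqcup G .$$

\emph{Step 2: one pass along the walk.} Reverse the arrow inside every pair. A \emph{reversed walk} is a directed path in the new graph that ends in $\alpha$. It cannot return to an orbit either, so it avoids $\alpha'$. It is \emph{labeled} if every cell of $U\setminus\set{\alpha'}$ that is not on it carries a label. We give a bijection from labeled walks to labeled reversed walks equipped with a \emph{token} in $G\sqcup\set\bullet$.

Read the walk backward, starting from $\alpha$. The initial token is $\bullet$ if $\alpha'$ is on the walk, and is the label of $\alpha'$ otherwise. When we meet an arrow between two orbits, we keep it if the token is in $G$, and replace it by its image under $s$ if the token is $\bullet$. At a fixed cell we do nothing. At a pair other than $\set{\alpha,\alpha'}$ we apply the table below. It lists the visited cells in reading order, and ``label'' means the label of the unvisited cell of the pair.
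$$
\begin{array}{c|c|c||c|c|c}
\multicolumn{3}{c||}{\text{before}}&\multicolumn{3}{c}{\text{after}}\\
\text{token}&\text{visited}&\text{label}&\text{visited}&\text{label}&\text{token}\\\hline
g\in G&\beta^-&f\in A^+&\beta^-&f&g\\
g\in G&\beta^+&f\in A^-&\beta^+&f&g\\
g\in G&\beta^-,\beta^+&\text{none}&\beta^-&g&\bullet\\
\bullet&\beta^+&f\in A^-&\beta^-&f&\bullet\\
\bullet&\beta^-&f\in A^-&\beta^+&f&\bullet\\
\bullet&\beta^-&g\in G&\beta^+,\beta^-&\text{none}&g\\
\bullet&\beta^-,\beta^+&\text{none}&\beta^+,\beta^-&\text{none}&\bullet
\end{array}
$$
The labels in unvisited orbits do not change.

In each row, the first visited cell is reflected by $s$ exactly when the old token is $\bullet$. The last visited cell is reflected exactly when the new token is $\bullet$, and the same holds in the initial orbit, where the new walk visits only $\alpha$. Since $s$ permutes the arrows between orbits, the new pieces form a reversed walk if and only if the old pieces form a walk.

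The left half of the table lists every combination of a token with a labeled piece of a walk exactly once. The right half does the same for reversed walks. So the procedure can be undone uniquely, starting from the final token and reading the table from right to left. It is therefore a bijection. We declare the final token to be the label of $\alpha'$.

\medskip

\emph{Step 3: induction.} The map $s$ is an isomorphism from the reversed graph onto the original graph on $U$. It turns reversed walks into walks ending in $\alpha'$. Let $U'$ and $N'$ be the sets attached to $\alpha'$. Then $sU'\subseteq U\setminus\set{\alpha'}$ and $sN'=N\setminus\set{\alpha'}$. Since $s$ is a linear isometry, the sets $A_{s\beta}$ for $\beta\in U'\setminus\set{\alpha'}$ form a label system at $\alpha'$. Apply the induction hypothesis to it, and transport the result back by $s$. The cells of $U\setminus\set{\alpha'}$ outside $sU'$ lie on no reversed walk and keep their labels.
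\end{proof}

\begin{proof}[Proof of Theorem \ref{bij}]
Follow the labels from the starting cell. By Lemma \ref{basic}(b), the resulting walk ends in a corner $\alpha$. The walk and the labels on it determine each other. So an element of $\mathcal F_\lambda$ is the same as a corner $\alpha$, a labeled walk for the sets $A_\beta=\pH_\beta$, and labels in the non-corner cells outside $U$. These sets form a label system by Lemma \ref{split}. Apply Proposition \ref{key} and leave the other labels alone.
\end{proof}

The bijection makes fewer than $n$ passes along the walk.

\begin{exm}
In the Young diagram $22$, take $\alpha=(2,2)$ and $\alpha'=(1,2)$. The other pair is $\beta^-=(2,1)$, $\beta^+=(1,1)$. Write $G=\set g$ and $A^-=\set f$. The walk from $(1,1)$ through $(2,1)$ uses the third row of the table, and the walk through $(1,2)$ uses the fourth. Both become the reversed walk $(2,1)\to(2,2)$ with token $\bullet$, and the next pass puts $\bullet$ in $(2,1)$ as well. The two results differ in the label of $(1,1)$, which is $g$ in the first case and $f$ in the second.
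\end{exm}

By \eqref{addremove} and Lemma \ref{basic}(a), for a corner and an outer corner respectively,
\begin{equation}\label{ratios}
\frac{H_\lambda}{H_{\lambda-\alpha}}=\prod_{\substack{\beta\in[\lambda]\\\ip\alpha\beta=1}}\frac{h_\beta}{h_\beta-1},
\qquad
\frac{H_\lambda}{H_{\lambda+\alpha}}=\prod_{\substack{\beta\in[\lambda]\\\ip\alpha\beta=-1}}\frac{h_\beta}{h_\beta+1}.
\end{equation}
Counting both sets in Theorem \ref{bij} therefore gives
\begin{equation}\label{branch}
\sum_{\alpha\in\C[\lambda]}\frac{H_\lambda}{H_{\lambda-\alpha}}=n ,
\end{equation}
and $f^\lambda=n!/H_\lambda$ follows by induction. The unweighted complementary rule now follows from the usual commutation argument for dual graded graphs; compare \cite{Fom,LS}.

\begin{cor}\label{unweighted}
Let $c\in\Q\otimes Q$ and $\kappa\in\Q$. Suppose that $c_\alpha=0$ whenever $\lambda(\alpha)\ge2$, and that $\ip c\beta=2\kappa h_\beta$ for all cells $\beta$. Then
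$$\sum_{\alpha\in\C'[\lambda]}c_\alpha\frac{H_\lambda}{H_{\lambda+\alpha}}=\lambda(c)+\kappa n .$$
\end{cor}

\begin{proof}
Put $u(\lambda)=\sum_{\alpha\in\C'[\lambda]}c_\alpha f^{\lambda+\alpha}$. We show by induction on $n$ that
$$u(\lambda)=(n+1)(\lambda(c)+\kappa n)f^\lambda.$$

The corners of $\lambda+\alpha$ are $\alpha$ and the corners of $\lambda$ not joined to $\alpha$. For a corner $\alpha'$, the outer corners of $\lambda-\alpha'$ are $\alpha'$, the outer corners of $\lambda$ not joined to $\alpha'$, and possibly some simple roots with $\lambda=2$, whose coefficients in $c$ vanish. Reflections in distinct unjoined vertices commute. Hence
$$u(\lambda)-\sum_{\alpha'\in\C[\lambda]}u(\lambda-\alpha')
=\Bigl(\sum_{\alpha\in\C'[\lambda]}c_\alpha-\sum_{\alpha'\in\C[\lambda]}c_{\alpha'}\Bigr)f^\lambda=\lambda(c)f^\lambda .$$
This settles $n=0$. For $n>0$, the hypotheses pass to each $\lambda-\alpha'$. Indeed, its cells lie in the span of $[\lambda]$, and its values at simple roots other than $\alpha'$ are at most those of $\lambda$. Its value at $c$ is $\lambda(c)+2\kappa$. Therefore
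$$u(\lambda)=\lambda(c)f^\lambda+n\bigl(\lambda(c)+\kappa(n+1)\bigr)f^\lambda,$$
as required.
\end{proof}

\section{Weighted hook walks} \label{walks}

Let $\lambda$ be a shape with $n>0$, and let $E$ be stretchable. For $a,b\in X$, write $b\prec a$ if $a-b$ is nonzero and has nonnegative coefficients. The \emph{weighted hook walk} starts in $a\in X$ with probability $m_a/\sum_b m_b$. From an element $a$ that is not a corner, it moves to $b\prec a$ with probability $r(a,b)/h^-_a$. It stops when it reaches a corner.

We allow any real weights for which these numerators are nonnegative and these denominators are positive. All sufficiently large integers qualify. So do all positive weights for Young diagrams, and all weights $w_e\ge1$ for shifted diagrams. For $E=\emptyset$ we get the \emph{uniform hook walk}, which starts in a uniformly chosen cell and repeatedly moves to a uniformly chosen cell of the punctured hook.

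\begin{thm}\label{walk}
The transition probabilities from each $a\in X\setminus\C[\lambda]$ sum to $1$. The weighted hook walk ends in the corner $\alpha$ with probability
$$\frac{m_\alpha}{\sum_{a\in X}m_a}\prod_{a\in X\setminus\C[\lambda]}\Bigl(1+\frac{r(\alpha,a)}{h^-_a}\Bigr).$$
\end{thm}

For Young diagrams this was proved in \cite{CKP}, and for $E=\emptyset$ in \cite{NO}.

\medskip

Now let $\Gamma$ be a Dynkin diagram of type $A$, $D$ or $E$, and suppose that both $\lambda$ and $-\lambda$ are shapes. This is the case of the minuscule posets. We call $[-\lambda]$ the \emph{complement} of $[\lambda]$. It generalizes the complement of a Young diagram in a rectangle, and its corners are the outer corners of $\lambda$.

\begin{thm}\label{complement}
Let $c=\sum c_\alpha\alpha$ be the sum of the positive roots, and let $n'>0$ be the number of cells of the complement. The uniform hook walk in the complement ends in $\alpha\in\C'[\lambda]$ with probability
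$$\frac{c_\alpha}{n'}\cdot\frac{H_\lambda}{H_{\lambda+\alpha}} .$$
\end{thm}

For a shifted diagram, the complement is taken in the staircase $(N,N-1,\dots,1)$. Its cell with the largest hook is $\ep_N+\ep_{N-1}$. Starting there gives the shifted counterpart of the complementary walks of \cite{GNW2,K2}.

\begin{cor}\label{far}
In the setting of \eqref{shifted}, let $N\ge\max S+3$. Start the weighted hook walk of $-\lambda$ in $\ep_N+\ep_{N-1}$. The probability that it ends in a given outer corner of $\lambda$ is the corresponding term of \eqref{shifted}.
\end{cor}

With all weights equal to $1$, this is Sagan's walk \cite{Sag}, run in the complement. It adds the outer corner $\alpha$ with probability $2f^{\lambda+\alpha}/((n+1)f^\lambda)$, where the factor $2$ is omitted on the diagonal. Start from the one-cell diagram and iterate. A strict partition $\lambda$ of $n$ with $\ell$ parts is then reached with probability $2^{n-\ell}(f^\lambda)^2/n!$. This gives a hook walk proof of Schur's identity $\sum 2^{n-\ell}(f^\lambda)^2=n!$.

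\section{Proofs of the weighted formulas} \label{proofs}

We apply the results of Section \ref{bijective} to $\lambda^w$ and group the cells by their image under $\pi$. For Young diagrams, this amounts to using multirectangular coordinates \cite{Sta}.

Call the edges of the path that replaces $e$ its \emph{links}, and orient them like $e$. For a link $l$, let $d_l(\beta)$ be the difference of the coefficients of $\beta$ at its ends. In any graph, $\ip\beta\delta$ is the sum over the edges of the products of differences, plus $\sum_i(2-\deg i)\beta_i\delta_i$. The new vertices have degree $2$, so in $\Gamma^w$ we have
\begin{equation}\label{form}
\ip\beta\delta=B_\infty(\pi\beta,\pi\delta)+\sum_l d_l(\beta)\,d_l(\delta),
\end{equation}
where $B_\infty(a,b)=\ip ab-\sum_{e\in E}d_e(a)d_e(b)$.

A \emph{lift} of $a\in Q$ is a vector $\beta$ with $\pi\beta=a$ such that $d_l(\beta)\in\set{0,\operatorname{sgn}d_e(a)}$ for every link $l$ of every $e\in E$. A lift is determined by its \emph{jumps}, the links with $d_l(\beta)\ne0$. So $a$ has $m_a$ lifts.

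\begin{lemma}\label{lifts}
The set $X$ is finite, and $\sum_e|d_e(a)|\le2$ for all $a\in X$. If all $w_e$ are large, then $[\lambda^w]$ is the set of all lifts of elements of $X$.
\end{lemma}

\begin{proof}
Two operations take cells to cells without changing their image under $\pi$. The first is to permute the differences along the links of one edge. Indeed, the reflection in a new vertex exchanges two consecutive differences, and it permutes the cells because $\lambda^w$ vanishes at that vertex. The second is to increase some $w_e$ by inserting a link with difference $0$. By \eqref{form} this is an isometric embedding. It sends each simple root to a simple root or to a sum of two joined simple roots, and hence it sends roots to roots.

Let $\beta$ be a cell and $a=\pi\beta$. After inserting enough links, we can move the nonzero differences of $\beta$ to a disjoint set of links. The resulting cell $\delta$ satisfies
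$$\ip\beta\delta=B_\infty(a,a)=2-\sum_ld_l(\beta)^2 .$$
By Lemma \ref{basic}(a), at most two differences are nonzero, and they equal $\pm1$. They cannot be $1$ and $-1$ on the same edge, since exchanging them would give a cell whose product with $\beta$ is $-2$. So $\beta$ is a lift of $a$, and $\sum_e|d_e(a)|\le2$. The two operations also show that all lifts of $a$ are cells once $w$ is large.

It remains to prove that $X$ is finite. Lifts with disjoint jumps show that $B_\infty(a,b)\in\set{0,1,2}$ for $a,b\in X$. Choose a finite set $X_0\subseteq X$ with the same span as $X$. As $a$ runs over $X$, the list of numbers $B_\infty(a,b)$ for $b\in X_0$ and $d_e(a)$ for $e\in E$ takes finitely many values. Suppose that $a$ and $a'$ have the same list. Then $B_\infty(a',a)=B_\infty(a,a)$, so lifts of $a$ and $a'$ with the same jumps have product $2$. By Lemma \ref{basic}(a) these lifts are equal, and $a=a'$.
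\end{proof}

From now on the $w_e$ are large integers. For $b\in\Q\otimes Q$, let $\bar b$ be the vector with $\pi\bar b=b$ whose differences on the links of $e$ all equal $d_e(b)/w_e$. By \eqref{form}, $\ip\beta{\bar b}=B(\pi\beta,b)$ for every $\beta$. If $b\in X$, then $\bar b$ is the average of the lifts of $b$. Hence
\begin{equation}\label{sum}
\sum_{\delta\text{ a lift of }b}\ip\beta\delta=r(\pi\beta,b).
\end{equation}

Moving a jump by one link changes the height by $1$. By pushing the jumps to the ends of their edges, we obtain a lowest and a highest lift of $a$ in the coefficientwise order. Their heights are $h^-_a+1$ and $h^+_a-1$. The height of $\bar a$ is $(h^+_a+h^-_a)/2$. The shapes $\lambda$ and $\lambda^w$ have the same corners and the same outer corners, and $h_a^-=0$ holds for $a\in X$ exactly when $a$ is a corner.

\begin{lemma}\label{telescope}
For a corner and an outer corner $\alpha$ respectively,
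$$\frac{H_{\lambda^w}}{H_{\lambda^w-\alpha}}=m_\alpha\prod_{a\in X\setminus\C[\lambda]}\Bigl(1+\frac{r(\alpha,a)}{h^-_a}\Bigr),
\qquad
\frac{H_{\lambda^w}}{H_{\lambda^w+\alpha}}=\prod_{a\in X}\Bigl(1+\frac{r(\alpha,a)}{h^+_a}\Bigr).$$
\end{lemma}

\begin{proof}
Put $o=\alpha$ for a corner and $o=-\alpha$ for an outer corner, so that $\lambda^w(o)=-1$. Fix $a\in X$ with $a\ne\alpha$. By Lemma \ref{basic}(a) and \eqref{addremove}, every lift $\beta$ of $a$ satisfies $\ip o\beta\in\set{0,1}$. The lifts that contribute to \eqref{ratios} form the set $L=\set{\beta\colon\ip o\beta=1}$. By \eqref{sum}, $|L|=r(o,a)$.

We claim that the heights of the elements of $L$ are distinct consecutive integers. We also claim that a nonempty $L$ contains the lowest lift if $\alpha$ is a corner, and the highest lift if $\alpha$ is an outer corner.

Increasing the coefficient of a new vertex cannot increase $\ip\alpha\beta$. So in the coefficientwise order on the lifts, $L$ is a lower set for a corner and an upper set for an outer corner. This proves the second claim. It also proves the first when the lifts have at most one jump, since they then form a chain with consecutive heights.

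Suppose that the lifts have two jumps. By \eqref{form}, $\ip o\beta$ is the constant $B_\infty(o,a)$ plus a term $\pm1$ for each jump on a link incident with $\alpha$. Take three lifts $\beta,\beta',\beta''$ with pairwise disjoint jumps, none of them incident with $\alpha$. They are mutually orthogonal. If the constant were $1$, then
$$-s_\beta s_{\beta'}s_{\beta''}o=\beta+\beta'+\beta''-o$$
would be a positive root on which $\lambda^w=-2$. So the constant is $0$, and every possible jump incident with $\alpha$ contributes $+1$. At most one link at $\alpha$ can be a jump, since a lift using two such links would have $\ip o\beta=2$. Thus $L$ is empty, or it consists of the lifts with one jump on a fixed end link and the other jump anywhere else on its edge. Their heights are consecutive, which proves the first claim.

The factors of \eqref{ratios} that come from $L$ now telescope. For an outer corner their product is $(h_a^+-|L|)/h_a^+$. For a corner it is $(h_a^-+|L|)/h_a^-$, provided that $a$ is not a corner. If $a$ is another corner, its lowest lift is a simple root different from $\alpha$, so $L$ is empty.

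Finally, let $\alpha$ be a corner and $a=\alpha$. The lifts with $\ip\alpha\beta=1$ are obtained from $\alpha$ by moving exactly one jump. For each edge $e\in E$ at $\alpha$, their heights are $2,\dots,w_e$. Together they contribute the product of these $w_e$, which is $m_\alpha$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{main} and \ref{ordinary}]
Both statements are identities of rational functions. It suffices to prove them for large integers $w_e$ at which $c$ and $\kappa$ are defined. The shape $\lambda^w$ then has $\sum m_a$ cells. Theorem \ref{ordinary} follows from \eqref{branch} and Lemma \ref{telescope}.

For Theorem \ref{main}, let $\varrho$ have coefficient $0$ at the old vertices and $k(w_e-k)$ at the $k$th new vertex of $e$. Its product with every new vertex is $2$, and $\ip\varrho{\bar a}=B(0,a)=0$. If $\beta$ is a lift of $a\in X$, then $\beta-\bar a$ is supported on the new vertices. Therefore
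$$\ip\varrho\beta=\ip\varrho{\beta-\bar a}=2h_\beta-(h^+_a+h^-_a).$$
Put $\tilde c=\bar c+\kappa\varrho$. By \eqref{poisson},
$$\ip{\tilde c}\beta=B(c,a)+\kappa\ip\varrho\beta=2\kappa h_\beta .$$
Also $\pi\tilde c=c$. Corollary \ref{unweighted} thus applies to $\lambda^w$ and $\tilde c$, and gives
$$\sum_{\alpha\in\C'[\lambda]}c_\alpha\frac{H_{\lambda^w}}{H_{\lambda^w+\alpha}}=\lambda(c)+\kappa\sum_{a\in X}m_a .$$
Substitute the formula of Lemma \ref{telescope} and multiply by $\prod h_a^+$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{walk}]
Again the assertions are rational in $w$, so we may take the $w_e$ to be large integers. Let $\beta$ be a lift of $a\in X$, and let $b\in X$ with $b\ne a$. By \eqref{sum}, exactly $r(a,b)$ lifts of $b$ are adjacent to $\beta$. Each differs from $\beta$ by a root whose image under $\pi$ is $a-b$. So they lie in $\pH_\beta$ if $b\prec a$, and do not otherwise. Taking for $\beta$ the lowest lift, we get $\sum_{b\prec a}r(a,b)=h_a^-$ from Lemma \ref{basic}(b).

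These counts do not depend on the lift $\beta$. Hence applying $\pi$ to the uniform hook walk of $\lambda^w$, and deleting repetitions, gives the weighted hook walk of $\lambda$. The uniform walk is obtained by following the labels of a uniformly chosen element of $\mathcal F_{\lambda^w}$. By Theorem \ref{bij}, it ends in $\alpha$ with probability $H_{\lambda^w}/(H_{\lambda^w-\alpha}\sum m_a)$. Lemma \ref{telescope} completes the proof.
\end{proof}

\section{Proofs via complementary shapes} \label{compl}

Konvalinka observed that the hooks of a partition and those of its complement lead to the same products after cancellation \cite[\S6]{K2}. In terms of roots, the cancellation is the following computation.

\begin{proof}[Proof of Theorem \ref{complement}]
Let $b_\alpha$ be the product of $h_\beta/(h_\beta-1)$ over all positive roots $\beta$ with $\ip\alpha\beta=1$. It does not depend on $\lambda$. For each such $\beta$, the vector $\beta-\alpha$ is a positive root, so $\lambda(\beta)$ is $1$ or $0$. The roots with $\lambda(\beta)=1$ are the cells of the complement adjacent to $\alpha$. Those with $\lambda(\beta)=0$ are the roots $\delta+\alpha$, where $\delta\in[\lambda]$ and $\ip\alpha\delta=-1$. By \eqref{ratios} and Theorem \ref{walk}, the walk in the complement therefore ends in $\alpha$ with probability
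$$\frac{b_\alpha}{n'}\cdot\frac{H_\lambda}{H_{\lambda+\alpha}} .$$

It remains to show that $b_\alpha=c_\alpha$. Two outer corners are never joined, since $\lambda$ would equal $2$ on their sum. Adding an outer corner other than $\alpha$ thus keeps $\alpha$ an outer corner, and it shrinks the complement. We may therefore assume that $\alpha$ is the only outer corner, so that the probability above is $1$. The sum $c$ of the positive roots satisfies $\ip c\beta=2h_\beta$ and $\lambda(c)=n'-n$. Corollary \ref{unweighted} with $\kappa=1$ gives $c_\alpha H_\lambda/H_{\lambda+\alpha}=n'$. Hence $b_\alpha=c_\alpha$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{far}]
Consider first the uniform walk, and fix an outer corner $\alpha$. Let $t$ be the coefficient of $\alpha$ in $2\ep_j$ for $j>\max S$. It is $1$ for the diagonal outer corner and $2$ for the others. Put $P=H_\lambda/H_{\lambda+\alpha}$. Let $v(\beta)$ be the probability that the walk in the complement, started in $\beta$, ends in $\alpha$. Neither $P$ nor $v(\beta)$ changes when the staircase is enlarged.

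For $j\ge\max S+2$, let $\Sigma_j$ be the sum of $v$ over the $j$ cells of the complement of the form $\ep_j\pm\ep_i$ with $i<j$. Passing from the staircase of size $j-1$ to the one of size $j$ adds these cells to the complement, and it adds $2j\ep_j$ to the sum of the positive roots. Subtracting two instances of Theorem \ref{complement} gives $\Sigma_j=jtP$.

The punctured hook of $\theta=\ep_N+\ep_{N-1}$ consists of the $2N-2$ other cells counted in $\Sigma_N$ and $\Sigma_{N-1}$. Hence
$$(2N-2)\,v(\theta)=\Sigma_N+\Sigma_{N-1}-v(\theta)=(2N-1)\,tP-v(\theta),$$
and $v(\theta)=tP$.

For large integer weights, apply this to the strict partition $\lambda^w$. The only lift of $\theta$ is the cell with the largest hook in the complement of $\lambda^w$. As in the proof of Theorem \ref{walk}, the uniform walk from that cell projects to the weighted walk from $\theta$. The latter therefore ends in $\alpha$ with probability $tH_{\lambda^w}/H_{\lambda^w+\alpha}$. By Lemma \ref{telescope}, this is the term of $\alpha$ in \eqref{shifted}. Both quantities are rational in $w$, so they agree for all allowed weights.
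\end{proof}

\end{document}
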